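\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{Breaking the Degree Barrier in Secure Coded Computing via Ladder Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Master holds a confidential vector $\x$ of $m$ field elements. It wants the value $F(\x)$ of a polynomial of degree $d$ that is stored at $n$ untrusted workers. Any $k$ responses should suffice, and any $z$ workers must learn nothing about $\x$. Schemes based on Shamir's secret sharing, such as Lagrange coded computing, need $k>dz$. For a fixed number of workers, the exponent of $m$ in the communication cost of earlier schemes grows linearly with $d$. We show that this barrier is not inherent. We introduce Ladder codes, with which two non-colluding workers evaluate any polynomial of degree $d$ in one round, with perfect privacy, using $O(m^{\sqrt{3d}})$ symbols. We also prove that every arithmetic protocol, with any number of rounds and with nonlinear encoding and decoding, needs $\Omega(m^{\sqrt d-2})$ symbols. Thus the optimal exponent is $\Theta(\sqrt d)$. We determine the whole tradeoff between the upload and download exponents up to a constant factor. For all $k>z$, we show that the optimal exponent lies between two positive powers of $d$ that are smaller than $1$. Finally, for every fixed $z$ and $\varepsilon>0$, we show that $O(d^\varepsilon)$ workers suffice for communication polynomial in $m$ and $d$, and that $\Omega(\log d)$ workers are necessary.
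\end{abstract}

\section{Introduction}

In secure coded computing, a Master asks workers that it does not trust to compute on its confidential data. Some workers may be slow, and some may pool what they see. Bitar, Parag and El Rouayheb \cite{BPR} studied this problem for linear computations. They took communication as a proxy for delay, and they used Staircase codes to reach the smallest possible download. They also showed how to hide the input vector from workers that store a large encoded matrix.

Most computations of interest are not linear. The natural next class is that of polynomials, and here privacy becomes expensive. When a worker multiplies shares, it also multiplies the keys that protect them. The Master then has to remove interference whose degree is that of the polynomial.

\begin{example}[Classical secret sharing]\label{ex:shamir}
Let $F$ have degree $d$ in $m$ variables. The Master draws a uniform vector $\mathbf r$ and sends $\x+i\mathbf r$ to worker $i$, who returns $F(\x+i\mathbf r)$. These responses are values of a univariate polynomial of degree $d$, so the Master needs $d+1$ of them. Against $z$ colluding workers it needs $dz+1$.

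If the workers also return gradients, two responses are enough for $d\le3$ \cite{WY}. For larger $d$, the Master can regard all monomials of degree at most $\lceil d/3\rceil$ as new variables, in which $F$ is a cubic. Two workers then suffice, at a cost of $O(m^{\lceil d/3\rceil})$ symbols.
\end{example}

Either the number of workers or the exponent of the communication cost is therefore linear in $d$. We call this the \emph{degree barrier}. The next example shows the mechanism that we use to break it.

\begin{example}[Ladder codes]\label{ex:ladder}
Split two consecutive powers of a scalar $x$ into additive shares, $x=a+a'$ and $x^2=b+b'$. Then
\[
b-xa=-(b'-xa').
\]
The holder of $(a,b)$ and the holder of $(a',b')$ can both form this quadratic quantity, provided that one factor $x$ is left for the Master to fill in. Such relations lead to identities like
\[
x^4=\big[x(a^3+3ab)-3a^2b\big]+\big[x(a'^3+3a'b')-3a'^2b'\big].
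\]
Now let $F(\x)=T(\x,\x,\x,\x)$, where $T$ is a symmetric $4$-linear form. The Master splits $\x=\mathbf a+\mathbf a'$ and $\x\x^{\mathsf T}=B+B'$, with $\mathbf a$ a uniform vector and $B$ a uniform symmetric matrix. The first worker receives $(\mathbf a,B)$ and returns the affine function
\[
\mathbf v\mapsto T(\mathbf v,\mathbf a,\mathbf a,\mathbf a)+3T(\mathbf v,\mathbf a,B)-3T(\mathbf a,\mathbf a,B),
\]
where $B$ fills two arguments of $T$. The second worker does the same with $(\mathbf a',B')$. The Master evaluates both functions at $\x$ and adds the results. Each worker sees uniform noise and returns only $m+1$ symbols.
\end{example}

If the Master shares a long run of consecutive powers, one factor left to the Master pays for many units of degree. This is the source of our savings.

\subsection{Contributions}

Following \cite{BPR}, an $(n,k,z)$ system has $n$ workers, of which at least $k$ respond and at most $z$ collude. We make the following contributions.

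\begin{enumerate}
\item \emph{The optimal exponent for two responses.} We construct $(n,2,1)$ systems that communicate $O(m^{\sqrt{3d}})$ symbols (Theorem~\ref{thm:two}). The exponent is optimal among arithmetic protocols up to a factor that tends to $\sqrt3$. Upload $m^u$ and download $m^g$ are possible, up to constant factors in the exponents, exactly when $ug$ is at least of order $d$ (Corollary~\ref{cor:tight}).

\item \emph{A converse for all systems.} Every arithmetic protocol has exponent at least $d^{1/\lceil k/z\rceil}-2$ (Theorem~\ref{thm:lower}). This holds for any number of rounds, and for nonlinear encoding and decoding.

\item \emph{Sublinear exponents for all systems.} For every $k>z$, including $k=z+1$, the exponent is $O(d^\gamma)$ for some $\gamma<1$ (Theorem~\ref{thm:all}). Polynomial communication is possible with $2zd^\varepsilon$ workers in place of $dz+1$ (Theorem~\ref{thm:poly}).
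\end{enumerate}

Our upper and lower bounds on the exponent match only for $k=2$. The converse does not cover protocols that operate on the bits of field elements.

\subsection{Related work}

The scheme of Example~\ref{ex:shamir} combines Shamir's secret sharing \cite{Shamir} with the instance hiding of Beaver and Feigenbaum \cite{BF}. Lagrange coded computing \cite{LCC} extends it to batches of inputs, and needs $dz+1$ responses for a single input. The condition $k>dz$ is necessary if the coordinates of $\x$ are shared separately and the responses are added \cite{BIWmult}. The download rate in that model is studied in \cite{FIKW}. Ladder codes escape the condition because the Master also shares products of coordinates.

Beaver, Feigenbaum, Kilian and Rogaway \cite{BFKR} reduced the number of workers by sending longer queries. The method of Woodruff and Yekhanin \cite{WY} gives the exponent $\lceil d/\lfloor(2k-1)/z\rfloor\rceil$. It is the closest earlier work on our problem, and our construction uses its Hermite interpolation step. We know of no earlier scheme whose exponent is $o(d)$ for a fixed number of workers.

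Private information retrieval (PIR) is the special case in which $\x$ encodes an index into a table of $N$ entries. Matching vector families give PIR with $N^{o(1)}$ communication \cite{Efremenko,DG,GKS,GR}. Those schemes retrieve one entry, whereas $F(\x)$ is a dense combination of about $m^d$ coefficients. A recent preprint \cite{PSM} gives two-server PIR with $2^{O((\log\log N)^2)}$ bits. Applied to the table of values of $F$ over $\F_q$, it costs $(m\log q)^{O(\log(m\log q))}$ bits. This is better than our bound when $d$ is much larger than $\log^2(m\log q)$. It is not polynomial in $m$ for fixed $d$, and its cost in symbols grows with $q$.

The published lower bounds for unrestricted two-server PIR are logarithmic in $N$ \cite{WdW}. A polynomial bound is known for bilinear group-based schemes \cite{RY}. Our converse works in an arithmetic model in the spirit of Applebaum, Avron and Brzuska \cite{AAB}, who also obtain lower bounds by differentiating protocols. Its main step, the elimination of unknown functions by differential operators, is a form of the classical Wronskian argument.

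\subsection{Organization}

Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:ladder} constructs Ladder codes. Section~\ref{sec:upper} extends them to all $(n,k,z)$ systems, and Section~\ref{sec:lower} proves the converse. Section~\ref{sec:conc} lists open problems. The appendices treat fields of small characteristic and the privacy of $F$.

\section{System Model}\label{sec:model}

\subsection{Computations model}

Every worker stores a polynomial $F$ of degree at most $d\ge1$ in $m$ variables over a finite field $\F$. Its vector of $\binom{m+d}{d}$ coefficients is denoted by $\Phi$. The Master does not store $F$. It holds $\x\in\F^m$ and wants $F(\x)$. Our schemes assume that the characteristic of $\F$ exceeds $d$. Appendix~\ref{app:char} removes this assumption from Theorem~\ref{thm:two}.

\subsection{Workers model}

There are $n$ workers, and up to $n-k$ of them are stragglers that may never respond. The others follow the protocol. Up to $z$ workers may collude, where $1\le z<k$.

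\subsection{General scheme}

The Master sends one randomized query to each worker. The query does not depend on $F$. Each worker computes a response from its query and from $F$. The Master must recover $F(\x)$ from any $k$ responses, without error. For any $z$ workers, the joint distribution of their queries must not depend on $\x$. We call such a scheme an $(n,k,z)$ \emph{scheme}.

\subsection{Arithmetic protocols}

The converse applies to a much wider class. Since only $k$ workers may respond, it is enough to consider $k$ workers.

A \emph{protocol} over $\F_q$ is a fixed sequence of one-symbol messages between the Master and the workers, in any number of rounds. The Master first draws a uniform vector $\rho$. Each symbol that it sends, and its output, is a rational function of $\x$, $\rho$ and the symbols that it has received. Each symbol that a worker sends is a rational function of $\Phi$ and the symbols that this worker has received. Every denominator must be nonzero as an element of $\F_q(\Phi,\x,\rho)$. An execution fails if a denominator evaluates to zero. Workers can obtain random symbols, or exchange messages, through the Master.

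An \emph{arithmetic protocol} for $(m,d)$ is a sequence of protocols over finite fields whose characteristics tend to infinity. They have the same pattern of messages, the same length of $\rho$, and a common bound on the degrees of their rational functions. This bound may depend arbitrarily on $m$ and $d$, and the coefficients may depend on the field.

Let $\Phi$, $\x$ and $\x'$ be independent and uniform, and run the protocol on $(\Phi,\x)$. For a set $Z$ of workers, let $Q_Z$ be the symbols that they receive. We make two weak requirements over each field.
\begin{itemize}
\item \emph{Correctness:} the output is $F(\x)$ with probability at least $1/2$.
\item \emph{Privacy:} if $|Z|\le z$, the statistical distance between $(\Phi,Q_Z,\x)$ and $(\Phi,Q_Z,\x')$ is at most $1/2$.
\end{itemize}
The schemes of Example~\ref{ex:shamir} are arithmetic protocols. So are ours, since their messages are polynomials with coefficients in $\Z[1/d!]$.

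\subsection{Cost model}

The \emph{upload} $U$ is the number of symbols that the Master sends. The \emph{download} $W$ is the number that it receives. We fix $n,k,z,d$ and let $m$ grow. The \emph{communication exponent} $e(k,z,d)$ is the infimum of all $e$ for which correct and private arithmetic protocols exist with $U+W=O(m^e)$.

\section{Our Results}\label{sec:results}

Our first theorem describes the performance of Ladder codes when the Master waits for two workers.

\begin{theorem}[Two responses]\label{thm:two}
Let $c\ge1$ be an integer and let $g=\lfloor d/(c+1)\rfloor$. For every $n\ge2$, there is an $(n,2,1)$ scheme in which each worker receives at most $\lceil\log_2n\rceil\binom{m+3c+1}{3c}$ symbols and returns at most $\lceil\log_2n\rceil\binom{m+g}{g}$ symbols.
\end{theorem}

The second theorem is a converse for all systems.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\kappa=\lceil k/z\rceil$ and $m\ge d$. Let $u$ and $g$ be positive integers with
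\begin{equation}\label{eq:cond}
g\,\frac{(u+1)^\kappa-1}{u}\le d .
\end{equation}
Then every correct and private arithmetic protocol has $U+1>(m/d)^u$ or $W\ge(m/d)^g$. In particular,
\[
e(k,z,d)\ge\big\lfloor(d+1)^{1/\kappa}\big\rfloor-1 .
\]
\end{theorem}

Together they determine the cost of two responses.

\begin{corollary}[Optimal exponent and tradeoff]\label{cor:tight}
For every $d\ge1$,
\[
\big\lfloor\sqrt{d+1}\big\rfloor-1\le e(2,1,d)\le\sqrt{3d}.
\]
Moreover, let $u,g\ge0$ be real. For $(k,z)=(2,1)$, the costs $U=O(m^u)$ and $W=O(m^g)$ are achievable if $u\ge3$ and $ug\ge3d$. No arithmetic protocol achieves them if $(u+3)(g+1)\le d$.
\end{corollary}

\begin{IEEEproof}
For $d\ge4$, take $c=\lceil\sqrt{d/3}\rceil-1\ge1$ in Theorem~\ref{thm:two}. Both $3c$ and $d/(c+1)$ are then at most $\sqrt{3d}$. For $d\le3$, Example~\ref{ex:shamir} has exponent $1$. For the tradeoff, take $c=\lfloor u/3\rfloor$, so that $3c\le u$ and $d/(c+1)<3d/u\le g$.

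The lower bound on $e(2,1,d)$ is Theorem~\ref{thm:lower} with $\kappa=2$. If $(u+3)(g+1)\le d$, the integers $\lfloor u\rfloor+1$ and $\lfloor g\rfloor+1$ satisfy \eqref{eq:cond}. The theorem then excludes the stated costs for large $m$.
\end{IEEEproof}

Table~\ref{tab:exp} compares these bounds with the earlier exponent.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c}
 & $d=20$ & $d=100$ & $d=1000$ & $d\to\infty$\\ \hline
Woodruff--Yekhanin \cite{WY} & $7$ & $34$ & $334$ & $d/3$\\
Ladder codes (Theorem~\ref{thm:two}) & $6$ & $16$ & $54$ & $\sqrt{3d}$\\
Lower bound (Theorem~\ref{thm:lower}) & $3$ & $9$ & $30$ & $\sqrt d$
\end{tabular}
\caption{The exponent of $m$ in the communication cost of an $(n,2,1)$ system.}
\label{tab:exp}
\end{table}

The barrier can be broken for every collusion threshold, even if all responding workers but one collude.

\begin{theorem}[All $(n,k,z)$ systems]\label{thm:all}
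Let $j=\lceil\log_2(z+1)\rceil$ and $r=\max\{1,\lfloor(\log_2k)/j\rfloor\}$. There is an $(n,k,z)$ scheme with $U+W=O(m^e)$, where $e\le C\,d^{\,j/(j+r)}$ and $C$ depends only on $k$ and $z$.
\end{theorem}

For $z=1$, the exponent is $O(d^{1/(1+\lfloor\log_2k\rfloor)})$. If the number of workers may grow slowly with $d$, the exponent need not grow at all.

\begin{theorem}[Polynomial communication]\label{thm:poly}
Fix $z\ge1$ and $\varepsilon>0$. For all $m$ and $d$, there is a $(k,k,z)$ scheme with $k\le2zd^\varepsilon$ in which each worker receives $(m+d)^{O(1)}$ symbols and returns one symbol. The Master decodes by adding the responses. Conversely, arithmetic protocols with $U+W=O(m^e)$ need
\[
k>z\left(\frac{\log(d+1)}{\log(e+2)}-1\right).
\]
\end{theorem}

\section{Ladder codes}\label{sec:ladder}

The construction rests on one identity with integer coefficients. We prove it for a scalar and then apply it to vectors.

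\subsection{The ladder identity}

Fix $c\ge1$. Give the variable $t$ weight $1$, and give the variable $s_w$ weight $w$ for $1\le w\le3c$. A polynomial \emph{has weight} $h$ if all its monomials have weight $h$. Put
\[
s'_w=t^w-s_w .
\]

\begin{lemma}[Ladder identity]\label{lem:ladder}
For every $d\ge0$, there are polynomials $H,H'\in\Z[t,s_1,\dots,s_{3c}]$ of weight $d$ such that
\begin{equation}\label{eq:ladder}
t^d=H(t,s)+H'(t,s').
\end{equation}
Both have degree at most $\lfloor d/(c+1)\rfloor$ in $t$, and total degree at most $\lceil d/c\rceil$ in the variables $s_w$.
\end{lemma}

\begin{IEEEproof}
Let $R=\Z[t,s_c,\dots,s_{3c}]$. We prove the following stronger claim by induction on $h$.

\emph{Every $p\in R$ of weight $h$ can be written as $H(t,s)+H'(t,s')$, where $H,H'\in\Z[t,s_1,\dots,s_{3c}]$ have weight $h$ and degree at most $\lfloor h/(c+1)\rfloor$ in $t$, and where each monomial of $H$ and $H'$ has at most one factor $s_w$ with $w<c$.}

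The last property bounds the total degree in the $s_w$ by $\lceil h/c\rceil$. So the lemma is the case $p=t^d$.

If $h<c$, then $p$ is an integer multiple of $t^h$. The case $h=0$ is trivial, and otherwise $t^h=s_h+s'_h$. Now let $h\ge c$. For $c\le w<3c$, define the \emph{rung}
\begin{equation}\label{eq:rung}
y_w=s_{w+1}-ts_w=-(s'_{w+1}-ts'_w).
\end{equation}
It has weight $w+1\ge c+1$. Let $J$ be the ideal of $R$ generated by the rungs. Modulo $J$,
\begin{equation}\label{eq:modJ}
s_w\equiv t^{w-c}s_c\quad\text{and}\quad s'_w\equiv t^{w-c}s'_c,\qquad c\le w\le3c .
\end{equation}

\emph{Step 1: separate the two shares modulo $J$.} Put $\theta=s_c/t^c$, so that $1-\theta=s'_c/t^c$. By \eqref{eq:modJ}, we have $p\equiv t^h\pi(\theta)$ for some $\pi\in\Z[\theta]$ of degree at most $\nu=\lfloor h/c\rfloor\ge1$. Let $a=\lceil\nu/2\rceil$.

Since $1-\theta$ is a unit in $\Z[\theta]/(\theta^a)$, there is $\pi_1\in\Z[\theta]$ of degree less than $a$ with $(1-\theta)^a\pi_1\equiv\pi\pmod{\theta^a}$. Both $(1-\theta)^a\pi_1$ and $\pi-(1-\theta)^a\pi_1$ have degree at most $\nu$, because $2a-1\le\nu$. The first is divisible by $(1-\theta)^a$ and the second by $\theta^a$. Hence there are integers $\lambda_i,\lambda'_i$ with
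\[
p\equiv\sum_{i=a}^{\nu}t^{h-ic}\big(\lambda_i\,s_c^{\,i}+\lambda'_i\,(s'_c)^i\big)\pmod J .
\]

\emph{Step 2: absorb the powers of $t$.} We have $h<(\nu+1)c\le3ac$. So $ic\le h\le3ic$ whenever $a\le i\le\nu$. We can therefore write $h=w_1+\dots+w_i$ with all terms in $\{c,\dots,3c\}$. By \eqref{eq:modJ},
\[
t^{h-ic}s_c^{\,i}\equiv s_{w_1}\cdots s_{w_i},\qquad t^{h-ic}(s'_c)^i\equiv s'_{w_1}\cdots s'_{w_i}.
\]
It follows that
\[
p=G(s)+G'(s')+\sum_{w=c}^{3c-1}y_w\,p_w ,
\]
where $G,G'\in\Z[s_c,\dots,s_{3c}]$ have weight $h$ and do not involve $t$. As $J$ is homogeneous, we may take each $p_w\in R$ to have weight $h-w-1$, and to be zero if this number is negative.

\emph{Step 3: distribute the remainder.} Apply the induction hypothesis to each nonzero $p_w$, and write $p_w=H_w(t,s)+H'_w(t,s')$. The two forms of the rung in \eqref{eq:rung} give
\[
y_wp_w=(s_{w+1}-ts_w)\,H_w(t,s)-(s'_{w+1}-ts'_w)\,H'_w(t,s').
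\]
The first term is a polynomial in $(t,s)$ and the second is a polynomial in $(t,s')$. As such, each has degree in $t$ at most
\[
1+\left\lfloor\frac{h-c-1}{c+1}\right\rfloor=\left\lfloor\frac h{c+1}\right\rfloor .
\]
No new factor of weight less than $c$ has been introduced among the $s_w$ or $s'_w$. This proves the claim.
\end{IEEEproof}

\subsection{Encoding and decoding}

Let $\mathcal S_w$ be the space of homogeneous polynomials of degree $w$ in auxiliary variables $T_0,\dots,T_m$ over $\F$. It has dimension $\binom{m+w}{w}$. We represent $\x$ by the linear form
\[
\ell_\x=T_0+x_1T_1+\dots+x_mT_m .
\]
Write $F(\x)=\sum_\alpha F_\alpha x_1^{\alpha_1}\cdots x_m^{\alpha_m}$, where $\alpha=(\alpha_0,\dots,\alpha_m)$ ranges over the nonnegative integer vectors with sum $d$. Define a linear functional $\Lambda_F$ on $\mathcal S_d$ by
\begin{equation}\label{eq:Lambda}
\Lambda_F(T^\alpha)=\frac{\alpha_0!\cdots\alpha_m!}{d!}\,F_\alpha .
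\end{equation}
By the multinomial theorem, $\Lambda_F(\ell_\x^{\,d})=F(\x)$.

\noindent\emph{Encoding:} For $w=1,\dots,3c$, the Master draws independent uniform elements $S_w\in\mathcal S_w$ and sets $S'_w=\ell_\x^{\,w}-S_w$. The two \emph{Ladder shares} of $\x$ are $S=(S_w)_w$ and $S'=(S'_w)_w$. Each is uniformly distributed, whatever $\x$ is. Each consists of
\[
\sum_{w=1}^{3c}\binom{m+w}{w}<\binom{m+3c+1}{3c}
\]
symbols.

\noindent\emph{Computing:} Let $X=(X_1,\dots,X_m)$ be indeterminates. The holders of $S$ and $S'$ compute the polynomials
\[
f(S;X)=\Lambda_F\big(H(\ell_X,S)\big),\qquad f'(S';X)=\Lambda_F\big(H'(\ell_X,S')\big).
\]
These are well defined because $H$ and $H'$ have weight $d$. They depend linearly on $F$. They have degree at most $g=\lfloor d/(c+1)\rfloor$ in $X$, and degree at most $\lceil d/c\rceil$ in the coordinates of the share. Each worker returns the $\binom{m+g}{g}$ coefficients of its polynomial in $X$.

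\noindent\emph{Decoding:} Substitute $t=\ell_\x$ and $s_w=S_w$ in \eqref{eq:ladder} and apply $\Lambda_F$. This gives
\begin{equation}\label{eq:decode}
F(\x)=f(S;\x)+f'(S';\x).
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:two}]
The scheme above proves the case $n=2$. For larger $n$, we use a standard device from robust PIR \cite{BS}. Label the workers with distinct binary strings of length $\lceil\log_2n\rceil$, and draw an independent pair of Ladder shares for each position. At each position, a worker receives the first share if its bit is $0$ and the second otherwise. Its whole query is uniform. Any two workers differ at some position, and there \eqref{eq:decode} applies.
\end{IEEEproof}

As a side remark, take $m=d^2$ and encode an index by a binary vector of weight $d$. Theorem~\ref{thm:two} then gives two-server PIR with $2^{O(\sqrt{\log N\log\log N})}$ bits. This recovers the bound of Dvir and Gopi \cite{DG} without matching vector families.

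\section{Upper bounds for all $(n,k,z)$ systems}\label{sec:upper}

We compose Ladder codes in two ways. Applying them to the responses lowers the download. Applying them to the queries raises the collusion threshold. Similar compositions appear in PIR \cite{BIKR,BIWpir}, and the doubling of the number of workers below parallels \cite{Efremenko}.

\subsection{Lowering the degree repeatedly}

Fix $c\ge2$ and $r\ge1$. Draw $r$ independent pairs of Ladder shares of $\x$. For $\mathbf b\in\{0,1\}^r$, let $S^{\mathbf b}$ consist of one share from each pair, as selected by the bits of $\mathbf b$. Each $S^{\mathbf b}$ is uniform and has $O(m^{3c})$ coordinates.

\begin{lemma}\label{lem:tree}
There are polynomials $f_{\mathbf b}(S;X)$, determined linearly by $F$, such that
\[
F(\x)=\sum_{\mathbf b\in\{0,1\}^r}f_{\mathbf b}(S^{\mathbf b};\x).
\]
Each has degree at most $\lfloor d/(c+1)^r\rfloor$ in $X$, and degree at most $\min\{d,\,2d/c+r\}$ in $S$.
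\end{lemma}

\begin{IEEEproof}
Let $d_i=\lfloor d/(c+1)^i\rfloor$. Apply \eqref{eq:decode} with the first pair of shares. The two resulting polynomials have degree at most $d_1$ in $X$. Apply \eqref{eq:decode} to each of them with the second pair, and continue in this way. Each step is linear in the polynomial to which it is applied, so the degrees in the shares add up to at most $\sum_{i<r}\lceil d_i/c\rceil$. This sum is at most $2d/c+r$. It is also at most $d$, because $c\ge2$ implies $\lceil d_i/c\rceil\le\lceil cd_i/(c+1)\rceil=d_i-d_{i+1}$.
\end{IEEEproof}

\subsection{Resisting collusion}

For fixed $r$, we define schemes $\mathcal P_j$ with $2^{rj}$ workers, all of which respond. In $\mathcal P_0$, a single worker receives the input in the clear and returns the value of the polynomial.

In $\mathcal P_j$, the workers form $2^r$ committees of size $2^{r(j-1)}$, indexed by $\mathbf b\in\{0,1\}^r$. The Master chooses $c\ge2$ and draws the shares of Lemma~\ref{lem:tree}. It runs $\mathcal P_{j-1}$ with committee $\mathbf b$ on the secret input $S^{\mathbf b}$, using fresh randomness for each committee. The polynomials that the committee evaluates are the coefficients of $f_{\mathbf b}(S;X)$ as a polynomial in $X$. One set of queries serves all of them. The Master thus learns each $f_{\mathbf b}(S^{\mathbf b};X)$, and hence $F(\x)$. Degrees never exceed $d$, so the assumption on the characteristic holds at every level.

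\begin{lemma}\label{lem:priv}
The scheme $\mathcal P_j$ is private against any $2^j-1$ workers.
\end{lemma}

\begin{IEEEproof}
The case $j=0$ is empty. For $j\ge1$, a coalition of at most $2^j-1$ workers has $2^{j-1}$ or more members in at most one committee, say $\mathbf b^*$. Condition on all the shares $S^{\mathbf b}$. The coalition's views in different committees are then independent. By induction, its view in a committee other than $\mathbf b^*$ has a fixed distribution. The conditional distribution of its whole view therefore depends only on $S^{\mathbf b^*}$, which is uniform for every $\x$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
We show by induction that $\mathcal P_j$ achieves an exponent $e_j(d)=O(d^{j/(j+r)})$, with a constant that depends only on $j$ and $r$. We have $e_0(d)=1$. In $\mathcal P_j$, each committee evaluates $O(m^{d/c^r})$ polynomials of degree at most $2d/c+r$ in $O(m^{3c})$ variables. So
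\[
e_j(d)\le\frac d{c^r}+3c\cdot O\Big((2d/c+r)^{\frac{j-1}{j-1+r}}\Big).
\]
With $c=\lceil d^{1/(j+r)}\rceil+1$, both terms are $O(d^{j/(j+r)})$.

Now let $j$ and $r$ be as in the theorem, so that $z\le2^j-1$. If $k\ge2^j$, then $k\ge2^{rj}$ and we run $\mathcal P_j$ on $2^{rj}$ of the $k$ workers. Otherwise $r=1$, and we distribute the $2^j$ roles of $\mathcal P_j$ among the $k$ workers, giving each at least one. Any $z<k$ workers then miss a role, so Lemma~\ref{lem:priv} applies.

To tolerate stragglers, run an independent copy of this scheme on every set of $k$ workers. Privacy is preserved, and the cost grows by the constant factor $\binom nk$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:poly}]
Let $j=\lceil\log_2(z+1)\rceil$, so that $z<2^j\le2z$. Choose a constant $c\ge2$ with $j/\log_2(c+1)\le\varepsilon$. Let $r$ be the least integer with $(c+1)^r>d$, and use this $c$ at every level of $\mathcal P_j$. Since $(c+1)^{r-1}\le d$, the number of workers is $2^{rj}\le2^jd^\varepsilon\le2zd^\varepsilon$.

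All the polynomials $f_{\mathbf b}$ have degree $0$ in $X$. So each worker returns one symbol, and the Master adds the responses. Each of the $j$ levels turns an input of length $m'$ into inputs of length at most $r(m'+2)^{3c}$, and $r\le d$. The queries therefore have length $(m+d)^{O(1)}$.

For the converse, Theorem~\ref{thm:lower} gives $e+2>(d+1)^{1/\kappa}$. Also $k>z(\kappa-1)$.
\end{IEEEproof}

\section{Lower bound for all $(n,k,z)$ systems}\label{sec:lower}

We prove Theorem~\ref{thm:lower} in three parts. We first pass to characteristic zero. We then differentiate with respect to $F$, which turns any interactive protocol into a single linear relation. Finally, we remove the workers from this relation, one coalition at a time.

\subsection{Passing to characteristic zero}

Over a field $E$, we regard the messages of a protocol as elements of the rational function field $K=E(\Phi,\x,\rho)$. For a set $Z$ of workers, let $L_Z=E(\Phi,Q_Z)\subseteq K$.

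\begin{lemma}\label{lem:transfer}
A correct and private arithmetic protocol yields a protocol over a field $E$ of characteristic zero, with the same pattern of messages, such that:
\begin{enumerate}
\item the output equals $F(\x)$ in $K$;
\item $x_1,\dots,x_m$ are algebraically independent over $L_Z$ whenever $|Z|\le z$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $E$ be a nonprincipal ultraproduct of the finite fields. It has characteristic zero. Since the degrees are bounded, the sequences of coefficients define rational functions over $E$. By \L o\'s's theorem \cite{CK}, a polynomial of bounded degree is zero over $E$ if and only if it is zero over almost all of the fields, in the sense of the ultrafilter. In particular, no denominator becomes zero. We also use the Schwartz--Zippel lemma: a nonzero polynomial of bounded degree vanishes at a uniform point over $\F_q$ with probability $O(1/q)$.

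Suppose that the output differs from $F(\x)$ in $K$. Then over almost all of the fields it equals $F(\x)$ with probability $O(1/q)$. This contradicts correctness.

Suppose that the $x_i$ are algebraically dependent over $L_Z$. After clearing denominators, we get a polynomial $\Gamma$ over $E$ such that $\Gamma(\Phi,Q_Z,\x)=0$ but $\Gamma(\Phi,Q_Z,\x')\ne0$ for new indeterminates $\x'$. Both statements descend to almost all of the fields. There the test $\Gamma=0$ accepts $(\Phi,Q_Z,\x)$ with probability $1-O(1/q)$, and accepts $(\Phi,Q_Z,\x')$ with probability $O(1/q)$. This contradicts privacy.
\end{IEEEproof}

\subsection{Linearizing the protocol}

From now on we work with the protocol of Lemma~\ref{lem:transfer}. Let $A_1,\dots,A_W\in K$ be the downloaded symbols. Write $A_i=\mathcal A_i(\Phi,Q)$, where $\mathcal A_i$ is the rational function that the sender applies to $\Phi$ and to its own queries $Q$. Let
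\[
G_i=\frac{\partial\mathcal A_i}{\partial\Phi}(\Phi,Q)
\]
be its gradient in $\Phi$, taken with the query variables held fixed. Let $\varphi$ be the vector of all monomials in $\x$ of degree at most $d$.

\begin{lemma}\label{lem:linear}
There are $\xi_1,\dots,\xi_W\in K$ with $\varphi=\sum_i\xi_iG_i$.
\end{lemma}

\begin{IEEEproof}
Let $\nabla$ be the gradient in $\Phi$ on $K$, and let $V$ be the $K$-span of the $G_i$. We show by induction on time that the gradient of every message lies in $V$. A symbol sent by the Master depends on $\Phi$ only through earlier downloaded symbols, so its gradient is a $K$-linear combination of theirs. By the chain rule, $\nabla A_i$ is $G_i$ plus a $K$-linear combination of the gradients of earlier queries. The output is treated like a symbol sent by the Master. Its gradient is $\nabla F(\x)=\varphi$.
\end{IEEEproof}

\subsection{Eliminating the coalitions}

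\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Let $\mu=m/d$. Suppose that \eqref{eq:cond} holds, that $U+1\le\mu^u$, and that $W<\mu^g$.

Partition the $k$ workers into coalitions $Z_1,\dots,Z_\kappa$ of size at most $z$, and write $L_t=L_{Z_t}$. Grouping the terms of Lemma~\ref{lem:linear} by coalition gives
\[
\varphi=v_1+\dots+v_\kappa ,
\]
where $v_t$ is the sum of the $\xi_iG_i$ over the symbols sent by $Z_t$.

By Lemma~\ref{lem:transfer}, we can extend $x_1,\dots,x_m$ to a transcendence basis of $K$ over $L_t$. In characteristic zero, the partial derivatives with respect to this basis extend to $K$ \cite[Ch.~VIII, \S5]{Lang}. So there are derivations $D_{t,1},\dots,D_{t,m}$ of $K$ that vanish on $L_t$ and satisfy $D_{t,i}x_{i'}=\delta_{ii'}$. Informally, they move the secret while fixing all that $Z_t$ sees. They act on vectors entrywise. For a multi-index $\beta$, put $D_t^\beta=D_{t,1}^{\beta_1}\cdots D_{t,m}^{\beta_m}$.

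Define $B_0=0$, $b_t=g+uB_{t-1}$ and $B_t=B_{t-1}+b_t$. Then $B_t=g((u+1)^t-1)/u$, so $B_\kappa\le d$ by \eqref{eq:cond}. We construct operators
\[
P_t=\sum_{|\beta|=b_t}p_{t,\beta}D_t^\beta ,\qquad t=1,\dots,\kappa,
\]
with coefficients $p_{t,\beta}\in K$, not all zero, such that
\begin{equation}\label{eq:kill}
P_tP_{t-1}\cdots P_1v_t=0 .
\end{equation}

Suppose that $P_1,\dots,P_{t-1}$ have been chosen. Their composition has order at most $B_{t-1}$, and all the derivations involved vanish on $E(\Phi)$. Each $G_i$ that occurs in $v_t$ is a rational function of $\Phi$ and of at most $U$ queries received by $Z_t$. By the product and chain rules, $P_{t-1}\cdots P_1v_t$ is a $K$-linear combination of the formal partial derivatives of these $G_i$, of order at most $B_{t-1}$, in the query variables. These derivatives are again rational functions of $\Phi$ and $Q_{Z_t}$. Therefore
\[
P_{t-1}\cdots P_1v_t=\sum_{l=1}^{M}\zeta_lY_l ,
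\]
where $\zeta_l\in K$, the entries of each vector $Y_l$ lie in $L_t$, and
\[
M\le W(U+1)^{B_{t-1}}<\mu^{b_t}\le\left(\frac m{b_t}\right)^{b_t}\le\binom m{b_t}.
\]
Here we used $b_t\le d\le m$.

There are at least $\binom m{b_t}>M$ multi-indices $\beta$ with $|\beta|=b_t$. The $M$ equations $P_t\zeta_l=0$ are linear and homogeneous over $K$ in the unknowns $p_{t,\beta}$, so they have a nonzero solution. The derivations $D_{t,i}$ vanish on the entries of $Y_l$. Hence $P_t(\zeta_lY_l)=(P_t\zeta_l)Y_l=0$, which proves \eqref{eq:kill}.

Let $P=P_\kappa\cdots P_1$. By \eqref{eq:kill}, $P$ annihilates every $v_t$, and so $P\varphi=0$. In other words, $P$ annihilates every monomial in $\x$ of degree at most $d$.

On the other hand, $D_{t,i}$ acts on $E[\x]$ as $\partial/\partial x_i$. The product rule therefore gives elements $\pi_\beta\in K$ such that
\[
P\psi=\sum_{|\beta|\le B_\kappa}\pi_\beta\,\partial^\beta\psi\qquad\text{for all }\psi\in E[\x].
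\]
The terms of order $B_\kappa$ are those in which no derivation falls on a coefficient. Thus, with indeterminates $\eta=(\eta_1,\dots,\eta_m)$,
\[
\sum_{|\beta|=B_\kappa}\pi_\beta\eta^\beta=\prod_{t=1}^\kappa\Big(\sum_{|\beta|=b_t}p_{t,\beta}\eta^\beta\Big)\ne0 .
\]
Choose $\beta$ of least total degree with $\pi_\beta\ne0$. Then $P\x^\beta=\beta_1!\cdots\beta_m!\,\pi_\beta\ne0$, although $|\beta|\le B_\kappa\le d$. This contradiction proves the first assertion.

For the second, take $u=g=\lfloor(d+1)^{1/\kappa}\rfloor-1$. If this number is zero, there is nothing to prove. Otherwise \eqref{eq:cond} holds, and so $U+W+1>(m/d)^u$ for all $m\ge d$.
\end{IEEEproof}

\section{Conclusion and open problems}\label{sec:conc}

The cost of privacy in coded computing does not have to grow linearly with the degree of the computation. Sharing consecutive powers of the input gives a sublinear communication exponent in every $(n,k,z)$ system. When the Master waits for two workers, the exponent is $\Theta(\sqrt d)$, and no arithmetic protocol improves on this order.

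Several questions remain. For $k\ge3$, our bounds do not match. Already $e(3,1,d)$ is only known to lie between $\Omega(d^{1/3})$ and $O(d^{1/2})$. The number of workers needed for polynomial communication lies between $\Omega(\log d)$ and $O(d^\varepsilon)$. Protocols that use the bits of the input, or a small characteristic, escape our converse and may do better for fixed $d$. Finally, we have not optimized the workers' computation, and our schemes make no use of the partial work of stragglers as Staircase codes do. Both would matter in an analysis of the Master's waiting time.

\appendices

\section{Fields of small characteristic}\label{app:char}

Theorem~\ref{thm:two} holds over every finite field, with its costs multiplied by at most $d$. Let $\F=\F_{p^f}$ with $p\le d$, and let $p^\sigma$ be the largest power of $p$ that divides $d!$. Then $\sigma+1\le d$. Lift $F$ and $\x$ to the Galois ring of characteristic $p^{\sigma+1}$ with residue field $\F$, where all workers use the same lift of $F$. Run the scheme over this ring, omitting the division by $d!$ in \eqref{eq:Lambda}. This is possible because \eqref{eq:ladder} has integer coefficients, and the shares are still uniform. The Master obtains $d!$ times the lifted value. This determines the lifted value modulo $p$, which is $F(\x)$. Each ring element takes $\sigma+1$ symbols of $\F$.

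\section{Hiding the polynomial}\label{app:hide}

The polynomial may itself be confidential, like the data matrix in \cite{BPR}. As in that paper, one can divide the workers into groups. The owner of $F$ writes $F=F_0+\dots+F_z$, with $F_1,\dots,F_z$ independent and uniform among the polynomials of degree at most $d$. It stores $F_i$ at the $i$th of $z+1$ disjoint groups. The Master runs an independent $(n,k,z)$ scheme with each group and adds the results. Any $z$ workers miss one of the $F_i$, so they learn nothing about $F$ or $\x$. The communication exponent is unchanged.

\end{document}
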